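\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{lemma}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\renewcommand{\H}{\mathcal H}
\newcommand{\bu}{\mathbf u}
\newcommand{\sB}{\mathsf B}
\newcommand{\sV}{\mathsf V}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\tP}{\tilde P}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Gravity waves with regular nonlocalized data]{A short proof of global
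well-posedness for 3D gravity waves with regular nonlocalized data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider gravity waves of infinite depth in dimension $n\geq3$. Ifrim, Pineau
and Tataru recently proved that data which are small in a critical Besov space
yield global solutions, without localization and at nearly critical regularity.

We give a short proof of a special case of their theorem. \emph{We do not recover
the theorem at full strength}: our data are $25/2$ derivatives above scaling, and
our smallness condition, although invariant under translations and scaling, is
stronger than theirs. In this class we also prove scattering.

The proof uses neither bilinear estimates nor interaction Morawetz identities. At
frequency $\lambda$ we replace the forbidden $L^2_tL^\infty_x$ Strichartz bound
by the $L^p_tL^q_x$ bound with $q\approx\log\lambda$. An argument in the manner of
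Yudovich then shows that solutions of size $\epsilon$ lose at most
$O(\epsilon^2)$ derivatives over all time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is concerned with small solutions of the gravity water wave equations
in infinite depth, in dimension $n\geq 3$, when no spatial weights are imposed on
the data. In the physical dimension $n=3$, global existence was open until the
recent work of Ifrim, Pineau and Tataru \cite{IPT}. They prove it at nearly
critical regularity, by a long argument based on bilinear estimates.

Our aim was a simpler proof of their theorem, and we achieve this only in part:
\begin{enumerate}[label=\roman*)]
\item We prove global well-posedness and scattering for regular nonlocalized data,
in all dimensions $n\geq3$. No result of \cite{IPT} is used.
\item We do not treat rough data, and we do not treat data which are small only in
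the critical Besov norm. For these, \cite{IPT} remains the only proof we know.
\end{enumerate}

\subsection{The equations}
Let $d=n-1\geq2$ and normalize gravity to $1$. The fluid lies below the graph of
$\eta(t,x)$, $x\in\R^d$, and $\psi$ is the trace of the velocity potential. We
denote by $G(\eta)$ the Dirichlet--Neumann operator and set $\zeta=\nabla\eta$.
The horizontal and vertical velocities $V,B$ on the surface satisfy
\begin{equation}\label{BV}
V+B\zeta=\nabla\psi,\qquad B-V\cdot\zeta=G(\eta)\psi,
\end{equation}
and the water wave system is
\begin{equation}\label{WW}
\partial_t\eta=G(\eta)\psi,\qquad
\partial_t\psi=-\eta-\tfrac12|V|^2+\tfrac12B^2-BV\cdot\zeta .
\end{equation}
With $D_t=\partial_t+V\cdot\nabla$ this reads
\begin{equation}\label{WW-Dt}
D_t\eta=B,\qquad D_t\psi=-\eta+\tfrac12(|V|^2+B^2).
\end{equation}
The Taylor coefficient is $a=1+D_tB$.

\subsection{Scaling and the good variable}
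Let $\Lambda=|D|^{1/2}$. We use two complex variables,
\[
u=\eta+i\Lambda\psi,\qquad v=\eta+i\Lambda\varphi,\qquad
\varphi=\psi-\Pi(B,\eta).
\]
Here $\Pi$ is the paraproduct defined in \eqref{Pi}, so $\varphi$ is the good
variable of Alazard and M\'etivier \cite{AM}. The linearization at zero is
$\partial_tu+i\Lambda u=0$. The system is invariant under
$u\mapsto\lambda^{-1}u(\lambda^{1/2}t,\lambda x)$, with critical Sobolev exponent
$s_c=\frac d2+1$.

We write $\H^s$ for the class of pairs $(\eta,\psi)\in H^s\times H^s$ with
$(V,B)\in H^{s-1/2}$, and measure its elements by these four norms. For the small
regular data considered here, this amounts to
$(\eta,\varphi)\in H^s\times H^{s+1/2}$, which is the convention of \cite{IPT};
see Section~\ref{s:continue}.

\subsection{Earlier work}
We rely on the following local theory.

\begin{theorem}[\cite{ABZ}, \cite{Ng}]\label{t:local}
Let $s>s_c+\frac12$. Data in $\H^s$ with $\inf a>0$ give rise to a unique
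solution of \eqref{WW} in $C([0,T];\H^s)$. The time $T>0$ is uniform on bounded
sets of data on which $\inf a$ is bounded below, and on such sets the solution
depends continuously on the data.
\end{theorem}

Existence and uniqueness are \cite[Theorem 1.2]{ABZ}, the uniform lifespan comes
from the a priori estimates of that paper, and continuity is proved in \cite{Ng}.

For $n=3$ and small localized data, global solutions were constructed by
Germain--Masmoudi--Shatah \cite{GMS} and by Wu \cite{Wu}. The work closest to ours
in method is that of Zheng \cite{Zheng}. For $n=3$ and unweighted data of size
$\epsilon$ in a high Sobolev norm, he obtains the lifespan $\exp(c/\epsilon)$. He
combines a quartic energy estimate, controlled by an $L^2_tL^\infty_x$ norm, with
a normal form and the Strichartz estimates of the linear flow. The lifespan is
finite because $L^2_tL^\infty_x$ is the forbidden Strichartz endpoint when $d=2$;
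see \cite{MS} for the Schr\"odinger case.

Ifrim and Tataru \cite{IT} conjectured that cubic quasilinear dispersive flows in
two dimensions have global solutions for small nonlocalized data. They proved this
for Schr\"odinger flows using bilinear $L^2$ estimates, and that approach led to
the following result.

\begin{theorem}[\cite{IPT}]\label{t:IPT}
The system \eqref{WW} is globally well-posed for data $(\eta_0,\varphi_0)$ which
are small in $\dot B^{s_c}_{2,1}\times\dot B^{s_c+1/2}_{2,1}$ and belong to
$H^s\times H^{s+1/2}$, with $s\geq s_c+\frac1{12}$ if $n=3$ and $s>s_c$ if $n=4$.
If $n\geq5$, the inhomogeneous critical Besov space suffices.
\end{theorem}

\subsection{The result of this paper}

\begin{theorem}\label{t:main}
Let $d\geq2$, $N=s_c+12$ and $s\geq N+\frac12$. There is
$\epsilon_0=\epsilon_0(d,s)>0$ such that \eqref{WW} is globally well-posed in
$\H^s$ for data satisfying
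\begin{equation}\label{small}
\|u_0\|_{L^2}^{1-s_c/N}\,\|u_0\|_{\dot H^N}^{s_c/N}\leq\epsilon_0 .
\end{equation}
These solutions scatter: there are $u_\pm\in L^2$ such that
$\|u(t)-e^{-it\Lambda}u_\pm\|_{L^2}\to0$ as $t\to\pm\infty$.
\end{theorem}

Well-posedness means existence and uniqueness in $C(\R;\H^s)$, with continuous
dependence on compact time intervals. Theorem~\ref{t:bounds} below gives
quantitative bounds.

\begin{remark}
Condition \eqref{small} is invariant under translations and scaling, and it allows
arbitrarily large energy. It implies smallness in the critical Besov norm, but not
conversely. Thus the well-posedness statement is a special case of
Theorem~\ref{t:IPT}. Scattering for more regular data is anticipated in \cite{IPT}
but is not proved there.
\end{remark}

\begin{remark}
The number $12$ has not been optimized. However, our Strichartz estimates lose a
fixed number of derivatives, so this proof cannot approach $s_c$.
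\end{remark}

\subsection{Outline of the proof}
\

\medskip\noindent
\emph{I. Dispersive bounds with loss.} A normal form makes the equation cubic, at
the cost of derivatives. In a low norm this gives
$\|u\|_{L^p_tL^q_x}^2\lesssim q\epsilon^2$ for $\frac1p+\frac1q=\frac12$ and large
$q$. This is done in Section~\ref{s:dispersive}.

\medskip\noindent
\emph{II. Quartic energy estimates off the endpoint.} We construct dyadic energies
which satisfy, roughly,
\[
|\partial_tE_\lambda|\lesssim\|u\|_{L^q}^2\|v_\lambda\|_{L^r}^2,
\qquad \tfrac1q+\tfrac1r=\tfrac12,
\]
uniformly as $q\to\infty$. Such a bound would normally require expanding every
paradifferential remainder to third order. We avoid this by using norms on power
series in the amplitude, introduced in Section~\ref{s:graded}. In these norms we
only check that no derivatives are lost, and the H\"older exponents follow by
counting degrees. This occupies Sections~\ref{s:elliptic}--\ref{s:energy}.

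\medskip\noindent
\emph{III. The choice of $q$.} With $\theta=3/q$ we have
$\|v_\lambda\|_{L^r}\leq\|v_\lambda\|_{L^2}^{1-\theta}\|v_\lambda\|_{L^6}^\theta$.
The $L^3_tL^6_x$ bound loses a fixed power of $\lambda$, but for
$q\approx\log\lambda$ this loss enters only as $\lambda^{C\theta}=O(1)$. Hence
$E_\lambda$ grows by at most a factor $\lambda^{C\epsilon^2}$ over all time, which
is enough to close the argument. This is Section~\ref{s:global}.

\medskip
Much of this is borrowed. The combination of a normal form, Strichartz estimates
and quartic energies is Zheng's \cite{Zheng}, and normal forms in this context go
back to Shatah \cite{Sh}. Quasilinear energy corrections follow \cite{HITW,AD}. The
factorization in Section~\ref{s:para} is that of \cite{AM}, the commutator
identity \eqref{CET} is in the style of \cite{CET}, and frequency envelopes are
due to Tao \cite{Tao}. Optimizing over a large Lebesgue exponent is Yudovich's idea
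\cite{Y}; it was used for a dispersive uniqueness problem in \cite{BGT}. A
similar small loss of regularity occurs for transport by log-Lipschitz fields
\cite{BC}. Our norms on power series are a form of the method of majorants. What
we believe to be new is the use of Step III to obtain global bounds, and the way
these norms yield Step II.

\section{Notation and preliminaries}

Implicit constants depend only on $d$ and $s$. In particular they never depend on
Lebesgue exponents, frequencies or time. We write $f^y=f(\cdot-y)$, and $f^+=f$,
$f^-=\bar f$.

\subsection{Littlewood--Paley decomposition}
The multiplier $P_{\leq\mu}$ has a smooth real radial symbol, equal to $1$ for
$|\xi|\leq\mu$ and to $0$ for $|\xi|\geq2\mu$. For $\mu\in2^{\mathbb Z}$ let
$\dot P_\mu=P_{\leq\mu}-P_{\leq\mu/2}$. We set $P_1=P_{\leq1}$ and
$P_\lambda=\dot P_\lambda$ for $\lambda=2,4,\dots$, and
\[
\|f\|_{\B^k_q}=\sum_{\lambda\geq1}\lambda^k\|P_\lambda f\|_{L^q},\qquad
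\|f\|_{Z^k_q}=\sum_{\mu\in2^{\mathbb Z}}\langle\mu\rangle^k\|\dot P_\mu f\|_{L^q}.
\]
The paraproduct is
\begin{equation}\label{Pi}
\Pi(f,g)=\sum_{\lambda\geq8}P_{\leq\lambda/8}f\,P_\lambda g .
\end{equation}
Since $u-v=i\Lambda\Pi(B,\eta)$ and $\eta=\Re u=\Re v$, we have, whenever
$\|B\|_{L^\infty}\leq1$,
\begin{equation}\label{uv}
\|v\|_{\B^k_q}\lesssim\|u\|_{\B^{k+1/2}_q},\qquad
\|v\|_{H^k}\lesssim\|u\|_{H^{k+1/2}},\qquad
\|u\|_{H^k}\lesssim\|v\|_{H^{k+1/2}}.
\end{equation}

\subsection{Resonant interactions}
Consider a symbol $m$ on $\{\xi_1+\xi_2+\xi_3=0\}$ and a dyadic block
$|\xi_j|\approx\nu_j$. Order the frequencies so that $\nu_1\leq\nu_2\leq\nu_3$;
then $\nu_2\approx\nu_3$. We say that $m$ has \emph{size} $M$ on the block if, in
the coordinates $(\xi_1,\xi_2)$,
\[
|\partial_{\xi_1}^\alpha\partial_{\xi_2}^\gamma m|
\lesssim_{\alpha,\gamma}M\nu_1^{-|\alpha|}\nu_2^{-|\gamma|}.
\]
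After localization to the block, such a symbol has a kernel with $L^1$ norm
$\lesssim M$. The associated trilinear form, or bilinear operator, is therefore a
superposition of products of translates with total mass $\lesssim M$.

Let the arguments of a trilinear form be $f_j^{\iota_j}$, with signs $\iota_j$ and
$\partial_tf_j=-i\Lambda f_j$. Differentiating in time multiplies the symbol by
$-i\Phi$, where $\Phi=\sum\iota_j|\xi_j|^{1/2}$.

\begin{lemma}\label{l:divide}
The symbol $1/\Phi$ has size $\nu_1^{-1/2}$. If $\iota_2=\iota_3$, it has size
$\nu_3^{-1/2}$.
\end{lemma}

\begin{proof}
The triangle inequality for the lengths $|\xi_j|$ gives
$|\Phi|\geq(2-\sqrt2)\min_j|\xi_j|^{1/2}$. This suffices if $\nu_1\approx\nu_3$,
so let $\nu_1\ll\nu_3$. If $\iota_2=-\iota_3$, then
$|\xi_2|^{1/2}-|\xi_1+\xi_2|^{1/2}$ has size $\nu_1\nu_2^{-1/2}$, so $\Phi$ has
size $\nu_1^{1/2}$. If $\iota_2=\iota_3$, then $\Phi$ has size $\nu_3^{1/2}$ and
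$|\Phi|\gtrsim\nu_3^{1/2}$.
\end{proof}

\subsection{Strichartz estimates}
Given $q\in[6,\infty]$, we always define $p$ by $\frac1p+\frac1q=\frac12$.

\begin{lemma}\label{l:Str}
For $6\leq q<\infty$,
\[
\|e^{-it\Lambda}f\|_{L^p_tZ^7_q}\lesssim q^{1/2}\|f\|_{H^{7+d/2}} .
\]
If $d\geq3$, then also
$\|e^{-it\Lambda}f\|_{L^2_tZ^7_\infty}\lesssim\|f\|_{H^{7+d/2}}$.
\end{lemma}

\begin{proof}
The Hessian of $|\xi|^{1/2}$ is nondegenerate, so stationary phase gives
$\|e^{-it\Lambda}\dot P_1^2\|_{L^1\to L^\infty}\lesssim\langle t\rangle^{-d/2}$.
As $d\geq2$, interpolation gives
$\|e^{-it\Lambda}\dot P_1^2\|_{L^{q'}\to L^q}\lesssim|t|^{-2/p}$. By Lieb's
theorem \cite{Lieb}, the norm of convolution with $|t|^{-2/p}$ from $L^{p'}(\R)$
to $L^p(\R)$ is
\[
\pi^{\frac1p-\frac1q}\,\frac{\Gamma(1/q)}{\Gamma(1-1/p)}\leq\sqrt\pi\,q .
\]
The $TT^*$ argument and scaling now yield
\[
\|e^{-it\Lambda}\dot P_\mu f\|_{L^p_tL^q_x}
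\lesssim q^{1/2}\mu^{(d-\frac12)/p}\|f\|_{L^2}.
\]
The exponent of $\mu$ lies in $[\frac12,\frac d2-\frac14]$, so we can sum in
$\mu$ uniformly in $q$. For $d\geq3$ and $q=\infty$ we use Young's inequality
instead, since $\langle t\rangle^{-d/2}$ is integrable.
\end{proof}

\section{Frequency envelopes and the bootstrap argument}

We can rescale data satisfying \eqref{small} so that
$\|u_0\|_{L^2}=\|u_0\|_{\dot H^N}$. In view of this and of time reversal,
Theorem~\ref{t:main} follows from the next result.

\begin{theorem}\label{t:bounds}
Let the data be in $\H^s$, with $\|u_0\|_{H^N}\leq\epsilon$ and $\epsilon$
sufficiently small. Set $M=\epsilon+\|v(0)\|_{H^s}$. Then the solution exists in
$\H^s$ for all $t\geq0$, depends continuously on the data, scatters in $L^2$, and
satisfies
\[
\|u(t)\|_{H^{N-2}}\lesssim\epsilon,\qquad
\|P_\lambda v(t)\|_{L^2}\lesssim\lambda^{-s+C\epsilon^2}M,\qquad
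\|v(t)\|_{H^s}\lesssim\langle t\rangle^{C\epsilon^2}M .
\]
If $d\geq3$, then $\|v(t)\|_{H^s}\lesssim M$.
\end{theorem}

For a solution in $C([0,T];\H^s)$ we write
$\|u\|_{S_q}=\|u\|_{L^p([0,T];Z^7_q)}$. We fix
\[
\theta_0=\frac1{N-9},\qquad q_0=\frac6{\theta_0},
\]
and make the bootstrap assumption
\begin{equation}\label{boot}
\|u\|_{L^\infty([0,T];H^{N-2})}+\|u\|_{S_6}+\|u\|_{S_{q_0}}\leq\epsilon^{1/2}.
\end{equation}
Since $N-2=\frac d2+11$, this implies $\|u\|_{Z^8_\infty}\lesssim\epsilon^{1/2}$.
Two propositions will be used to improve \eqref{boot}.

\begin{proposition}\label{p:dispersive}
Assume $\|u_0\|_{H^N}\leq\epsilon$ and \eqref{boot}. Then
\begin{equation}\label{disp}
\|u\|_{L^\infty([0,T];H^{N-6})}\lesssim\epsilon,\qquad
\|u\|_{S_q}\lesssim q^{1/2}\epsilon\quad(6\leq q<\infty).
\end{equation}
If $d\geq3$, then $\|u\|_{S_\infty}\lesssim\epsilon$.
\end{proposition}

A \emph{frequency envelope} is a positive sequence $(c_\lambda)_{\lambda\geq1}$
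with $2^{-s-1}\leq c_{2\lambda}/c_\lambda\leq2^{-3}$. For $2\leq r\leq3$ and at a
fixed time, an envelope which dominates $\|P_\lambda v\|_{L^r}$ is
\begin{equation}\label{env}
c_\lambda(r)=\sum_{\nu\geq1}\min\{(\nu/\lambda)^3,(\nu/\lambda)^{s+1}\}
\|P_\nu v\|_{L^r}.
\end{equation}
If $2^4\leq m_{2\lambda}/m_\lambda\leq2^s$, then Schur's test gives
\begin{equation}\label{Schur}
\sum_\lambda m_\lambda^2c_\lambda(r)^2\lesssim
\sum_\lambda m_\lambda^2\|P_\lambda v\|_{L^r}^2 .
\end{equation}

\begin{proposition}\label{p:energy}
For $\lambda\geq\lambda_0:=2^{10}$ there are functionals $E_\lambda(\eta,\psi)$
with the following properties. Assume \eqref{boot}, and let $q\in[6,\infty]$ and
$\frac1q+\frac1r=\frac12$. Then at each time
\begin{align}
\big|E_\lambda-\|P_\lambda v\|_{L^2}^2\big|
&\lesssim\|v\|_{\B^6_\infty}\,c_\lambda(2)^2,\label{E-equiv}\\
|\partial_tE_\lambda|&\lesssim\|v\|_{\B^6_q}^2\,c_\lambda(r)^2.\label{E-dt}
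\end{align}
In addition, $\|P_\lambda(V,B)\|_{L^2}\lesssim\lambda^{1/2}c_\lambda(2)$ for all
$\lambda\geq1$.
\end{proposition}

Both proofs use a small constant $\delta=\delta(d,s)$. We choose $\delta$ first,
and then $\epsilon$.

\section{Graded function spaces}\label{s:graded}

\subsection{The spaces \texorpdfstring{$\A$ and $\M$}{A and M}}
Fix $q\in[6,\infty]$, $r\in[2,3]$ and $\beta>0$. No constant below depends on
these three parameters. For a series $f=\sum_{n\geq0}\tau^nf_n(x)$ define
\begin{align*}
\|f\|_\A&=\sum_{n\geq0}\ \max_{0\leq j\leq\min(n,2)}\beta^{-j}\|f_n\|_{L^{q/j}},\\
\|f\|_\M&=\sum_{n\geq1}\ \max_{0\leq j\leq\min(n-1,2)}\beta^{-j}\|f_n\|_{L^{r_j}},
\qquad \frac1{r_j}=\frac1r+\frac jq .
\end{align*}
Here $q/0=\infty$, and elements of $\M$ are required to have $f_0=0$. We call $f_n$
the part of \emph{degree} $n$. The terms with $j=0$ show that the series converge
for $|\tau|\leq1$, in $L^\infty$ and $L^r$ respectively. Conjugation, derivatives,
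integrals and Fourier multipliers act on the coefficients.

We will put coefficients in $\A$ and high frequency factors in $\M$. The number
$\beta$ will be the $L^q$ size of the solution.

\begin{lemma}\label{l:Holder}
\begin{enumerate}[label=(\alph*)]
\item $\|fg\|_\A\leq\|f\|_\A\|g\|_\A$ and $\|fg\|_\M\leq\|f\|_\A\|g\|_\M$.
\item Let $f,g\in\M$. If $\frac1q+\frac1r=\frac12$, then
\[
\sum_{n\geq4}\|(fg)_n\|_{L^1}\leq\beta^2\|f\|_\M\|g\|_\M .
\]
If $(q,r)=(\infty,2)$, then also
$\sum_{n\geq3}\|(fg)_n\|_{L^1}\leq\beta\|f\|_\M\|g\|_\M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), any index $j$ allowed for the degree $k+l$ splits as $j'+j''$, with $j'$
allowed for $f_k$ and $j''$ allowed for $g_l$. Then we use H\"older's inequality.
In (b), if $k+l\geq4$ we choose $j'\leq k-1$ and $j''\leq l-1$ with $j'+j''=2$, so
that $1/r_{j'}+1/r_{j''}=1$. If $q=\infty$ and $k+l\geq3$, we take $j'+j''=1$.
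\end{proof}

Translations are isometries of $\A$ and $\M$. Hence Young's inequality with $L^1$
kernels holds in both spaces, and $\|f^y-f\|_\A\leq|y|\|\nabla f\|_\A$. For $k>0$
let
\[
\|f\|_{\A^k}=\sum_{\lambda\geq1}\lambda^k\|P_\lambda f\|_\A .
\]
The usual paraproduct argument uses only the properties just listed, so $\A^k$ is
a Banach algebra. Also $\Lambda$ maps $\A^{k+1/2}$ to $\A^k$, as $\Lambda P_1$ has
an integrable kernel. Every statement involving only $\A$ remains true for
$L^\infty$, with the same proof.

\subsection{Products and commutators}
Fix a frequency envelope $c$. We write $f=O(X)$ for $\|f\|_\M\lesssim X$, and use
the same notation for operator norms on $\M$. For $0\leq j\leq2$ we set
\[
\|f\|_{(j)}=\sup_{\lambda\geq1}(\lambda^jc_\lambda)^{-1}\|P_\lambda f\|_\M,
\]
and write $f\prec\lambda^jc$ if $\|f\|_{(j)}\lesssim1$.

Given $\lambda\geq\lambda_0$, we let $P$ denote either $P_\lambda$ or
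$P'_\lambda=P_{\leq4\lambda}-P_{\leq\lambda/8}$. We also set
$\tP=P_{\leq8\lambda}-P_{\leq\lambda/32}$, so that $\tP P=P$. We split
$f=f^{lo}+f^{hi}$ with $f^{lo}=P_{\leq\lambda/256}f$. Then $P$ annihilates products
of up to three low parts, and $\|f^{hi}\|_\M\lesssim\lambda^jc_\lambda\|f\|_{(j)}$.
The kernel $K$ of $P$ has mean zero, so
\begin{equation}\label{CET}
\E(f,g):=P(fg)-fPg-gPf=\int K(y)(f^y-f)(g^y-g)\,dy .
\end{equation}

\begin{lemma}\label{l:products}
Let $0\leq i,j\leq2$.
\begin{enumerate}[label=(\alph*)]
\item $\|fg\|_{(j)}\lesssim\|f\|_\A\|g\|_{(j)}+\|g\|_\A\|f\|_{(j)}$.
\item If $\|f\|_{\A^1}\lesssim1$, then $[P,f]$ and $[\tP,f]$ are
$O(\lambda^{-1})$.
\item If $\|f\|_{\A^1}+\|g\|_{\A^1}\lesssim1$, $f\prec\lambda^ic$ and
$g\prec\lambda^jc$, then
\[
\E(f,g)=O(\lambda^{\max(i,j)-1}c_\lambda),\qquad
[P,f]g=O((\lambda^{i}+\lambda^{j-1})c_\lambda).
\]
\end{enumerate}
\end{lemma}

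\begin{proof}
For (a), write $P_\lambda(fg)=P_\lambda(f^{hi}g+f^{lo}g^{hi})$ if
$\lambda\geq\lambda_0$. For smaller $\lambda$ use
$\|g\|_\M\lesssim c_1\|g\|_{(j)}$. For (b), write
$[P,f]g=\int K(y)(f^y-f)g^y\,dy$. For (c), we have $\E(f^{lo},g^{lo})=0$. In the
other terms of \eqref{CET} we put a high part in $\M$, and the remaining
difference in $\A$, where it is $\lesssim|y|$. Finally $[P,f]g=\E(f,g)+gPf$.
\end{proof}

\subsection{Symbols}
Let $\chi$ be the symbol of $P_{\leq16\lambda}-P_{\leq\lambda/64}$, which equals
$1$ on the support of the symbol of $\tP$. A \emph{symbol of order $k$} is an
$\A$-valued function $\fm(\xi)$ such that, on the support of $\chi$,
\[
\|\partial_\xi^\alpha\fm\|_\A+\|\partial_\xi^\alpha\nabla_x\fm\|_\A
\lesssim_\alpha\lambda^{k-|\alpha|}.
\]
We denote by $T_\fm$ the left quantization of $\chi\fm$.

\begin{lemma}\label{l:calculus}
If $\fm$ and $\fn$ have orders $k$ and $l$, then
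\[
T_\fm=O(\lambda^k),\qquad
T_\fm T_\fn=T_{\chi\fm\fn}+O(\lambda^{k+l-1}),\qquad
T_\fm^*=T_{\bar\fm}+O(\lambda^{k-1}).
\]
The first bound does not use $\nabla_x\fm$.
\end{lemma}

\begin{proof}
We have $T_\fm f(x)=\int K_\fm(x,y)f(x-y)\,dy$, where $K_\fm(\cdot,y)$ and
$\nabla_xK_\fm(\cdot,y)$ have $\A$ norm
$\lesssim\lambda^{k+d}\langle\lambda y\rangle^{-d-2}$. This gives the first
bound. The two errors are
\[
\iint K_\fm(x,y)\big(K_\fn(x-y,y')-K_\fn(x,y')\big)f(x-y-y')\,dy\,dy'
\]
and $\int(\overline{K_\fm}(x+y,y)-\overline{K_\fm}(x,y))f(x+y)\,dy$. In each of
them the difference gains a factor $|y|$.
\end{proof}

In particular $[T_\fm,T_\fn]=O(\lambda^{k+l-1})$. The extra factor $\chi$ can be
dropped when the argument is in the range of $\tP$.

\section{Elliptic estimates}\label{s:elliptic}

Let $\vartheta(z)$ be smooth, equal to $1$ on $[-1,0]$ and to $0$ for $z\leq-2$,
and set $\sigma=\vartheta(z)\eta(x)$. We flatten the fluid domain using
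$(x,z)\mapsto(x,z+\sigma)$. The flattened potential $\phi$ has the gradient
$W=\nabla_{x,z}\phi$, and solves
\[
\nabla_{x,z}\cdot(W+AW)=0,\qquad\phi|_{z=0}=\psi,\qquad
A=\begin{pmatrix}\sigma_zI&-\nabla\sigma\\
-\nabla\sigma^T&\dfrac{|\nabla\sigma|^2-\sigma_z}{1+\sigma_z}\end{pmatrix}.
\]
The vector field $F=AW=(F_x,F_z)$ is supported in $-2\leq z\leq0$. Using the Green
function $(2|\xi|)^{-1}(e^{-|\xi||z-z'|}-e^{|\xi|(z+z')})$ of the half space, we
obtain
\begin{equation}\label{W}
W=W^0+\mathcal K(AW),\qquad W^0=\nabla_{x,z}e^{z|D|}\psi,
\end{equation}
where
\[
\mathcal KF=-F_ze_z+\int_{-2}^0k(z,z',D)F(z')\,dz'.
\]
For each sign of $z-z'$, the entries of $k$ are combinations of
$e^{-|\xi||z-z'|}$ and $e^{|\xi|(z+z')}$, with coefficients which are smooth away
from $0$ and homogeneous of degree one in $\xi$. Taking the trace of $W_z+F_z$
gives
\begin{equation}\label{G}
G(\eta)\psi=|D|\psi+\int_{-2}^0e^{z|D|}(|D|F_z-\nabla\cdot F_x)\,dz .
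\end{equation}
For $-1\leq z\leq0$ the velocity components are $\sB=\phi_z$ and
$\sV=\nabla\phi-\zeta\phi_z$. Their traces at $z=0$ are $B$ and $V$.

We regard $\bu=(\eta,\Lambda\psi)$ as the independent variable, and use \eqref{W}
to define $W,V,B$ when $\bu$ is a small element of $\A^2$. Then \eqref{WW} becomes
$\partial_t\bu=\mathcal X(\bu)$. For a function $H$ of $\bu$, the notation
$\partial_tH$ means $DH(\bu)[\mathcal X(\bu)]$. For functions of $z$ we take the
supremum over $[-2,0]$ inside each dyadic block; Section~\ref{s:graded} applies to
these norms unchanged.

\begin{proposition}\label{p:elliptic}
Let $\|\bu\|_{\A^5}\lesssim\delta$.
\begin{enumerate}[label=(\alph*)]
\item The map $\psi\mapsto W$ is linear, with
$\|W\|_{\A^4}\lesssim\|\Lambda\psi\|_{\A^5}$. Moreover
\[
\|(\zeta,\sV,\sB)\|_{\A^4}+\|\partial_t\bu\|_{\A^{7/2}}
+\|a-1\|_{\A^1}+\|\partial_ta\|_{\A^1}\lesssim\|\bu\|_{\A^5}.
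\]
\item If $\eta\prec c$ and $\Lambda\psi\prec\lambda^{1/2}c$, then
$W,\zeta,\sV,\sB\prec\lambda c$ and $\partial_t\bu\prec\lambda^{3/2}c$.
\end{enumerate}
\end{proposition}

\begin{proof}
The $x$-kernel of $k(z,z',D)\dot P_\mu$ has $L^1$ norm
$\lesssim\mu e^{-\mu|z-z'|/4}$. Its integral over $z'\in[-2,0]$ is
$\lesssim\min(\mu,1)$. Hence $\mathcal K$ is uniformly bounded on each
inhomogeneous dyadic block, including the lowest one, both in $\A$ and in $\M$.
Similarly, $\|P_\lambda W^0\|\lesssim\lambda^{1/2}\|P_\lambda\Lambda\psi\|$ in
either norm.

(a) For $1\leq k\leq4$ the matrix $A\in\A^k$ is an analytic function of small
$\eta\in\A^{k+1}$, and it vanishes at $\eta=0$. Thus the Neumann series
$W=\sum_{l\geq0}(\mathcal KA)^lW^0$ converges. It defines a bounded analytic map
from a complex ball in $\A^{k+1}$ into $\A^k$, and the same is then true of $\sV$
and $\sB$.

It follows that $\mathcal X$ is analytic and bounded near $0$, both from $\A^5$ to
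$\A^{7/2}$ and from $\A^{7/2}$ to $\A^2$. By Cauchy's estimates,
$a=1+DB[\mathcal X]+V\cdot\nabla B$ is analytic and bounded from a ball in
$\A^{7/2}$ to $\A^1$. In turn, $\partial_ta=Da[\mathcal X]$ is analytic and bounded
from a ball in $\A^5$ to $\A^1$. All the quantities in (a) vanish at $\bu=0$, so
the bounds follow.

(b) By Lemma~\ref{l:products}(a) and a geometric series, $A\prec\lambda c$. The
terms $W^l$ of the Neumann series satisfy $\|W^l\|_{\A}\lesssim(C\delta)^l$ and
\[
\|W^{l+1}\|_{(1)}\leq C\delta\|W^l\|_{(1)}+C\|W^l\|_\A .
\]
Summing gives $W\prec\lambda c$. The other bounds follow from
Lemma~\ref{l:products}(a), \eqref{BV} and \eqref{WW}.
\end{proof}

For a real state of finite energy, the Neumann series also converges in
$L^2_{x,z}$, and so it gives the usual variational solution. In the applications
below, each real $\tau\in[-1,1]$ yields such a state. Therefore identities such as
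\eqref{BV} hold in each degree. In $L^\infty$, part (a) shows that
$\|(V,B,a-1)\|_{L^\infty}\lesssim\epsilon^{1/2}$ under \eqref{boot}, so
\eqref{uv} applies.

\section{The paradifferential equation}\label{s:para}

\subsection{The graded solution}\label{s:graded-sol}
Fix a time and exponents $q,r$ as in Proposition~\ref{p:energy}. We may assume
$v\neq0$, and by \eqref{boot} and \eqref{uv} we have
$\|v\|_{\B^6_\infty}\leq\delta$. We take
\[
\beta=\delta^{-1}\|v\|_{\B^6_q},\qquad c_\lambda=c_\lambda(r).
\]
Then $\|\tau v\|_{\A^6}\leq2\delta$ and $\tau v\prec c$.

We replace $(\eta,\varphi)$ by $(\tau\eta,\tau\varphi)$, and define $\psi$ by
solving
\[
\psi=\tau\varphi+\Pi(B,\tau\eta).
\]
This equation is linear in $\psi$, and Proposition~\ref{p:elliptic} gives
$\|\Lambda\Pi(B,\tau\eta)\|_{\A^5}\lesssim\delta\|\Lambda\psi\|_{\A^5}$. Hence it
has a solution with $\|\bu\|_{\A^5}\lesssim\delta$. By uniqueness in
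$\B^5_\infty$, we recover the original state at $\tau=1$. The coefficients of the
series are real and do not depend on $q,r,\beta$.

In this section and the next, all variables denote the resulting series, and we
omit the factor $\tau$. From $\|B\|_\A\lesssim1$ we get $\Pi(B,\eta)\prec c$, and
so $\Lambda\psi\prec\lambda^{1/2}c$. Thus both parts of
Proposition~\ref{p:elliptic} apply.

\subsection{The good variable at frequency \texorpdfstring{$\lambda$}{lambda}}
Fix $\lambda\geq\lambda_0$ and $P\in\{P_\lambda,P'_\lambda\}$. Define
\[
h=P\eta,\qquad\rho^0=P\psi-Bh,\qquad\rho=\tP\rho^0,\qquad
\fg=\big((1+|\zeta|^2)|\xi|^2-(\zeta\cdot\xi)^2\big)^{1/2}.
\]
Square roots and inverses are defined by power series in $\A^1$.

In $P\Pi(B,\eta)$ only the terms of \eqref{Pi} with $\eta$ at frequency
$\approx\lambda$ contribute. In these terms we may replace the truncated $B$ by
$B$, and then commute it with $P$, with errors $O(\lambda^{-1}c_\lambda)$. Hence
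$\rho^0=P\varphi+O(\lambda^{-1}c_\lambda)$, and
\begin{equation}\label{hrho}
h=O(c_\lambda),\qquad\rho=O(\lambda^{-1/2}c_\lambda).
\end{equation}

\begin{proposition}\label{p:para}
We have $V,B\prec\lambda^{1/2}c$, and
\[
f_1:=D_th-T_\fg\rho=O(c_\lambda),\qquad
f_2:=D_t\rho+ah=O(\lambda^{-1/2}c_\lambda).
\]
\end{proposition}

\begin{proof}
\emph{Step 1. The interior equation.} For $-1\leq z\leq0$, the Laplace equation
reads
\begin{equation}\label{Lap}
(1+|\zeta|^2)\partial_z\sB=\zeta\cdot\nabla\sB-\nabla\cdot\sV .
\end{equation}
Hence $\partial_z\sB$ is bounded in $\A^3$ and $\partial_z\sB\prec\lambda^2c$. Let
$b=P\sB$, and extend $\rho^0$ and $\rho$ to the interior by
$\rho^0=P\phi-\sB h$ and $\rho=\tP\rho^0$. Proposition~\ref{p:elliptic} gives
$b=O(\lambda c_\lambda)$ and $\rho=O(c_\lambda)$. We have
\[
\partial_z\rho^0=b-h\,\partial_z\sB,\qquad
\nabla\rho^0=P\sV+\zeta b+\E(\zeta,\sB)-h\nabla\sB .
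\]
By Lemma~\ref{l:products} it follows that
\begin{equation}\label{drho}
\partial_z\rho=b+O(c_\lambda),\qquad\nabla\rho=P\sV+\zeta b+O(c_\lambda),
\end{equation}
and the same relations hold for $\rho^0$.

Now apply $P$ to \eqref{Lap}. The commutators are $O(\lambda c_\lambda)$ by
Lemma~\ref{l:products}(c). By \eqref{drho} and Lemma~\ref{l:calculus},
\[
\nabla\cdot P\sV=T_{i\xi}\cdot P\sV
=\Delta\rho-\zeta\cdot\nabla b+O(\lambda c_\lambda).
\]
Set $\fl_\pm=(i\zeta\cdot\xi\pm\fg)/(1+|\zeta|^2)$. Since
$\fl_+\fl_-=-|\xi|^2/(1+|\zeta|^2)$, we arrive at
\begin{equation}\label{db}
\partial_zb=T_{\fl_++\fl_-}b-T_{\fl_+\fl_-}\rho+O(\lambda c_\lambda).
\end{equation}

\emph{Step 2. The boundary relation.} Let $\fe=\exp(-z\fl_-)$. We have
$\|\fl_-+|\xi|\|_{\A^1}\lesssim\delta|\xi|$, so $e^{\lambda|z|/256}\fe$ is a symbol
of order $0$, uniformly in $z$. By \eqref{drho}, \eqref{db} and
Lemma~\ref{l:calculus}, the principal terms cancel in
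\[
\partial_z\big(T_\fe b-T_{\fe\fl_+}\rho\big)
=O(e^{-\lambda|z|/256}\lambda c_\lambda).
\]
We integrate over $[-1,0]$. The value at $z=-1$ is
$O(e^{-\lambda/256}\lambda c_\lambda)$, so at $z=0$ we obtain
\begin{equation}\label{PB}
PB=T_{\fl_+}\rho+O(c_\lambda).
\end{equation}
From here on $z=0$. By \eqref{hrho}, \eqref{PB} and \eqref{drho}, each of $PB$,
$PV$ and $\nabla\rho^0$ is $O(\lambda^{1/2}c_\lambda)$. Together with
Proposition~\ref{p:elliptic}(b) for frequencies below $\lambda_0$, this gives
$V,B\prec\lambda^{1/2}c$.

\emph{Step 3. The equation for $h$.} Since $\partial_th=P(B-V\cdot\zeta)$,
\[
D_th=PB-\zeta\cdot PV-\E(V,\zeta)
=(1+|\zeta|^2)PB-\zeta\cdot\nabla\rho+O(c_\lambda).
\]
We insert \eqref{PB} and use $(1+|\zeta|^2)\fl_+-i\zeta\cdot\xi=\fg$. This gives
the bound for $f_1$.

\emph{Step 4. The equation for $\rho$.} From \eqref{BV}, \eqref{WW-Dt} and
$D_tB=a-1$ we compute
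\begin{align*}
D_t\rho^0+ah
&=\tfrac12P(|V|^2+B^2)-BPB-[P,V]\cdot(V+B\zeta)+B[P,V]\cdot\zeta\\
&=\tfrac12\E(B,B)-\tfrac12\E(V,V)-\int K(y)(B^y-B)(V^y-V)\cdot\zeta^y\,dy .
\end{align*}
The first two terms are $O(\lambda^{-1/2}c_\lambda)$ by
Lemma~\ref{l:products}(c) and Step 2. The integral vanishes if $V,B,\zeta$ are all
replaced by their low parts. If $V$ or $B$ is high, it is
$O(\lambda^{-1}\lambda^{1/2}c_\lambda)$. If only $\zeta$ is high, it is
$O(\lambda^{-2}\lambda c_\lambda)$. Finally
\begin{equation}\label{f2}
f_2=\tP(D_t\rho^0+ah)-[\tP,V]\cdot\nabla\rho^0-[\tP,a]h,
\end{equation}
and Lemma~\ref{l:products}(b) bounds the commutators.
\end{proof}

\subsection{The complex variable \texorpdfstring{$w$}{w}}
We symmetrize by setting
\[
w=T_{\sqrt a}h+iT_{\sqrt\fg}\rho,\qquad\fp=V\cdot\xi+\sqrt{a\fg}.
\]
The symbol $\fp$ is real and of order $1$. The degree one part of $w$ is $Pv$. The
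operator $\mathcal D=\partial_t+T_{iV\cdot\xi}$ agrees with $D_t$ on $h$ and
$\rho$. Therefore
\begin{equation}\label{w-eq}
\partial_tw+iT_\fp w=R,
\end{equation}
where
\begin{equation}\label{R}
\begin{aligned}
R={}&T_{\sqrt a}f_1+iT_{\sqrt\fg}f_2+[\mathcal D,T_{\sqrt a}]h
+i[\mathcal D,T_{\sqrt\fg}]\rho\\
&+(T_{\sqrt a}T_\fg-T_{\sqrt{a\fg}}T_{\sqrt\fg})\rho
+i(T_{\sqrt{a\fg}}T_{\sqrt a}-T_{\sqrt\fg}T_a)h .
\end{aligned}
\end{equation}
Both $\partial_ta$ and $\partial_t\zeta$ are bounded in $\A$. By
Proposition~\ref{p:para}, \eqref{hrho} and Lemma~\ref{l:calculus},
\begin{equation}\label{wR}
w=O(c_\lambda),\qquad R=O(c_\lambda).
\end{equation}
Each term in \eqref{R} starts in degree two.

\section{Modified energies}\label{s:energy}

Here we prove Proposition~\ref{p:energy}. Its last assertion is contained in
Proposition~\ref{p:para}, with $(q,r)=(\infty,2)$ and $\tau=1$.

From now on $P=P_\lambda$. We let $w$ correspond to $P_\lambda$ and $w'$ to
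$P'_\lambda$. Both satisfy \eqref{w-eq} and \eqref{wR}, with the same operator
$T_\fp$. We call a scalar series \emph{admissible} if it is a sum or integral of
terms $\int fg\,dx$, with the total of $\|f\|_\M\|g\|_\M$ being
$\lesssim c_\lambda^2$. The representations below do not depend on $(q,r)$. Their
case $(q,r)=(\infty,2)$ shows that all the integrals converge absolutely in every
degree.

\subsection{The cubic term}
By \eqref{w-eq},
\[
\partial_t\int|w|^2\,dx=\Re\int\bar w\,\big(2R-i(T_\fp-T_\fp^*)w\big)\,dx .
\]
This is admissible by \eqref{wR} and Lemma~\ref{l:calculus}. It starts in degree
three, with the term
\begin{equation}\label{cubic}
\Re\int\overline{Pv}\;Q\,dx,
\end{equation}
where $Q$ is the degree two part of $2R-i(T_\fp-T_\fp^*)w$, a real-bilinear
expression in $v$. We split both inputs of $Q$ into low and high parts. Two low
inputs do not contribute to \eqref{cubic}. We cancel the other two contributions
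separately.

\subsection{The low-high correction}
Let one input have frequency $\mu\leq\lambda/256$. The other input then lies where
$P'_\lambda$, $\tP$ and $\chi$ are equal to $1$. In this computation we keep only
leading parts, namely
\[
V=\nabla\varphi,\qquad B=|D|\varphi,\qquad a_1=-|D|\eta,\qquad
\partial_ta_1=\Delta\varphi,
\]
where $a_1$ is the degree one part of $a$. The symbol $\fg$ has no part of degree
one. We also use the standard expansion \cite{CS}
\begin{equation}\label{CS}
G(\eta)\psi=|D|\psi-|D|(\eta|D|\psi)-\nabla\cdot(\eta\nabla\psi)
+\text{higher order terms}.
\end{equation}
Then \eqref{R} gives
\[
Q=2f_1+2i\Lambda f_2+(\Delta\varphi)h+2i[V\cdot\nabla,\Lambda]P\varphi
-i[\Lambda,a_1]h+\big(\nabla\cdot V+\tfrac i2[\Lambda,a_1]\big)Pv,
\]
where, by \eqref{CS} and \eqref{f2},
\[
f_1=-|D|[P,B]\eta-\nabla\cdot([P,V]\eta)-(\nabla\cdot V)h,\qquad
f_2=\tfrac12\E(B,B)-\tfrac12\E(V,V).
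\]

We claim that, with $v^\pm$ as inputs, each term has a symbol of size
$\mu^{3/2}$. If $V$ or $B$ is the low input, it contributes $\mu^{1/2}$, and it
appears either differentiated or in a commutator, which gains $\mu/\lambda$. This
gives $\mu^{3/2}$. The terms $[\Lambda,a_1]$ have size
$\mu^2\lambda^{-1/2}$. The remaining case is $f_1$ with $\eta$ at the low frequency
$\xi'$ and $\varphi$ at the frequency $\xi$. There the symbol contains the factor
$|\xi+\xi'||\xi|-(\xi+\xi')\cdot\xi$, which vanishes to second order at $\xi'=0$.
The size is again $\mu^2\lambda^{-1/2}$, and the claim follows.

The low-high part of \eqref{cubic} therefore has the form
\[
\Re\int\overline{Pv}\,\big(T_{\mathfrak c}P'_\lambda v
+T_{\mathfrak c'}\overline{P'_\lambda v}\big)\,dx .
\]
Each of $\mathfrak c$ and $\mathfrak c'$ is a sum, over $\mu\leq\lambda/256$ and
both signs, of terms $m(D_x,\xi)\dot P_\mu v^\pm$ with $m$ of size $\mu^{3/2}$.

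We divide each $m$ by the corresponding $i\Phi$ and replace $\dot P_\mu v$ by
$\dot P_\mu u$. This defines symbols $\fb$ and $\fb'$. By Lemma~\ref{l:divide},
the new multipliers have size $\mu$ in $\fb$, and size $\mu^{3/2}\lambda^{-1/2}$
in $\fb'$, where the two high frequency signs agree. Since $u$ and $\partial_tu$
are bounded in $\A^{7/2}$, the sums over $\mu$ converge. Thus $\fb$ and
$\partial_t\fb$ have order $0$, while $\fb'$ and $\partial_t\fb'$ have order
$-\frac12$. We set
\[
I=\Re\int\bar w\,\big(T_\fb w'+T_{\fb'}\overline{w'}\big)\,dx .
\]
This is admissible. The degree three part of $\partial_tI$ is computed along the
linear flow, so it cancels the low-high part of \eqref{cubic}.

We check that $\partial_tI$ is admissible. The terms containing $R$, $R'$,
$\partial_t\fb$ or $\partial_t\fb'$ clearly are. Writing
$\fp^\vee(x,\xi)=\fp(x,-\xi)$, the remaining terms are
\[
\Re\int i\bar w\,\Big((T_\fp^*T_\fb-T_\fb T_\fp)w'
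+(T_\fp^*T_{\fb'}+T_{\fb'}T_{\fp^\vee})\overline{w'}\Big)\,dx .
\]
By Lemma~\ref{l:calculus} the first operator is $O(1)$, because $\fp$ is real. So
is the second, because $\fp+\fp^\vee=2\sqrt{a\fg}$ has order $\frac12$.

\subsection{The high-high correction}
In the rest of \eqref{cubic}, all three frequencies are $\gtrsim\lambda$. Let $\nu$
be the largest one; there are $O(1)$ blocks for each $\nu$. Each term of $Q$ has a
symbol which is a product of multipliers in the three frequencies, with total
homogeneity $\frac32$. Each of these multipliers is either homogeneous of
nonnegative degree, or localized at frequency $\lambda$. The symbol therefore has
size $\nu^{3/2}$, and by Lemma~\ref{l:divide} this remains true after division by
$i\Phi$.

Let $J$ be the real part of the resulting trilinear form, evaluated at $u$ instead
of $v$. The degree three part of $\partial_tJ$ cancels the rest of \eqref{cubic}.
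For $\lambda\lesssim\nu'\leq\nu$, Proposition~\ref{p:elliptic} gives
\begin{gather*}
\dot P_{\nu'}u=O(\nu^{1/2}c_\lambda),\qquad
\dot P_{\nu'}\partial_tu=O(\nu^{3/2}c_\lambda),\\
\|\dot P_\nu u\|_\A\lesssim\nu^{-5},\qquad
\|\dot P_\nu\partial_tu\|_\A\lesssim\nu^{-7/2}.
\end{gather*}
We put a factor of frequency $\nu$ in $\A$, and the other two factors in $\M$.
Each block of $J$ and of $\partial_tJ$ then contributes at most
$\nu^{-1}c_\lambda^2$. Hence both are admissible.

\subsection{Conclusion}
We define $E_\lambda$ as the value at $\tau=1$ of
\[
\int|w|^2\,dx+I+J .
\]
This series is admissible, and its degree two part is
$\|P_\lambda v\|_{L^2}^2$. Lemma~\ref{l:Holder}(b) with $(q,r)=(\infty,2)$ gives
\eqref{E-equiv}. Its time derivative is admissible and starts in degree four, so
Lemma~\ref{l:Holder}(b) bounds it at $\tau=1$ by $C\beta^2c_\lambda^2$.

It remains to identify this value with the true derivative. The functional
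$E_\lambda$ is an explicit expression in $u,\zeta,B,a$. Along a solution,
$\bu\in C^1_t(L^2\cap\B^5_\infty)$, and $\zeta,B,a\in L^\infty$ are analytic
functions of $\bu$. The chain rule therefore applies, and \eqref{E-dt} follows.
\qed

\section{The dispersive bounds}\label{s:dispersive}

Here we prove Proposition~\ref{p:dispersive}. Loss of derivatives is now
acceptable, so we work with $u$ rather than $v$.

\subsection{The normal form}
We have $\partial_tu+i\Lambda u=\N$, where
\[
\N=(G(\eta)-|D|)\psi
+i\Lambda\big(\tfrac12B^2-\tfrac12|V|^2-BV\cdot\zeta\big).
\]
Let $\N_2$ be the quadratic part and $\N_{\geq3}=\N-\N_2$. By \eqref{CS}, with
inputs $\eta$ and $\Lambda\psi$ and output frequency $\xi=\xi_1+\xi_2$, the
symbols in $\N_2$ are constant multiples of
\[
\frac{|\xi||\xi_2|-\xi\cdot\xi_2}{|\xi_2|^{1/2}},\qquad
|\xi|^{1/2}\,\frac{|\xi_1||\xi_2|+\xi_1\cdot\xi_2}{|\xi_1|^{1/2}|\xi_2|^{1/2}} .
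\]
The first numerator vanishes at $\xi_1=0$, and the second at $\xi=0$. On a block
with output frequency $\nu$, both symbols therefore have size
$(\nu_{\min}\,\nu\,\nu_{\max})^{1/2}$. Here $\nu_{\min}$ and $\nu_{\max}$ are the
least and the greatest of the three frequencies.

By Lemma~\ref{l:divide}, there is a real-bilinear operator $\Q$, with symbols of
size $(\nu\,\nu_{\max})^{1/2}$, such that $\tilde u=u+\Q(u,u)$ solves
\begin{equation}\label{NF}
(\partial_t+i\Lambda)\tilde u=\tilde\N:=\N_{\geq3}+\Q(\N,u)+\Q(u,\N).
\end{equation}
We sum first over the output frequency and then over the inputs. For $k\geq0$ and
$\frac1q=\frac1{q_1}+\frac1{q_2}=\frac1{q_3}+\frac1{q_4}\leq\frac12$ this gives
\begin{equation}\label{Q}
\|\Q(f,g)\|_{Z^k_q}\lesssim\|f\|_{Z^0_{q_1}}\|g\|_{\B^{k+1}_{q_2}}
+\|g\|_{Z^0_{q_3}}\|f\|_{\B^{k+1}_{q_4}} .
\end{equation}

Putting the higher frequency in $L^\infty$ and using \eqref{boot}, we get
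$\|\Q(u,u)\|_{Z^k_q}\lesssim\epsilon^{1/2}\|u\|_{Z^0_q}$ for $k\leq7$. Putting it
in $L^2$ instead gives a Sobolev bound. Thus, at each time,
\begin{equation}\label{u-tu}
\|u\|_{Z^k_q}\leq2\|\tilde u\|_{Z^k_q}\quad(0\leq k\leq7,\ 6\leq q\leq\infty),
\qquad\|u-\tilde u\|_{H^{N-6}}\lesssim\|u\|_{H^{N-2}}^2 .
\end{equation}

\subsection{The source term}
Fix a time at which $u\neq0$. We use the graded spaces with
\[
q=q_0,\qquad\frac1r=\frac12-\frac2{q_0},\qquad
\beta=\delta^{-1}\|u\|_{Z^7_{q_0}},
\]
and with the envelope $c_\lambda=\lambda^{3-N}\gamma$, where
$\gamma=\sup_\lambda\lambda^{N-3}\|P_\lambda u\|_{L^r}$. Note that $r_2=2$.

We apply Proposition~\ref{p:elliptic} to $\bu=\tau(\eta,\Lambda\psi)$. The series
$\N$ starts in degree two and satisfies $\N\prec\lambda^{3/2}c$. By \eqref{G} and
Proposition~\ref{p:elliptic}(a), we also have
$\|\dot P_\mu\N\|_\A\lesssim\min(\mu^{1/2},\mu^{-1})$. At $\tau=1$, the
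definitions of the norms turn these bounds into
\[
\|P_\lambda\N_{\geq3}\|_{L^2}\lesssim\beta^2\lambda^{3/2}c_\lambda,\qquad
\|P_\lambda\N\|_{L^{r_1}}\lesssim\beta\lambda^{3/2}c_\lambda,\qquad
\|\N\|_{Z^0_{q_0/2}}\lesssim\beta^2 .
\]
Then \eqref{Q} gives
\[
\|\tilde\N\|_{H^{N-6}}\lesssim\|\N_{\geq3}\|_{H^{N-6}}
+\|\N\|_{Z^0_{q_0/2}}\|u\|_{\B^{N-5}_r}
+\|u\|_{Z^0_{q_0}}\|\N\|_{\B^{N-5}_{r_1}}\lesssim\beta^2\gamma .
\]
Our choice of $\theta_0$ ensures that
\[
\frac1r=\frac{1-\theta_0}2+\frac{\theta_0}6,\qquad
N-3=(1-\theta_0)(N-2)+7\theta_0 .
\]
Hence $\gamma\lesssim\|u\|_{H^{N-2}}^{1-\theta_0}\|u\|_{Z^7_6}^{\theta_0}$. The
time exponent $p_0$ associated with $q_0$ satisfies
$\frac2{p_0}+\frac{\theta_0}3=1$. By H\"older's inequality in time and
\eqref{boot},
\begin{equation}\label{source}
\|\tilde\N\|_{L^1([0,T];H^{N-6})}\lesssim\|u\|_{S_{q_0}}^2
\|u\|_{L^\infty H^{N-2}}^{1-\theta_0}\|u\|_{S_6}^{\theta_0}
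\lesssim\epsilon^{3/2}.
\end{equation}

Since $N-6=7+\frac d2$, Duhamel's formula for \eqref{NF} and Lemma~\ref{l:Str}
give the bounds of Proposition~\ref{p:dispersive} for $\tilde u$. By
\eqref{u-tu} they hold for $u$ as well. \qed

\section{Global well-posedness}\label{s:global}

We now prove Theorem~\ref{t:bounds}.

\subsection{Closing the energy estimates}
Assume \eqref{boot}. Given $\sigma\in[4,s]$ and a dyadic $K\geq\lambda_0$, we set
\[
m_\lambda=\lambda^4\min(\lambda,K)^{\sigma-4},\qquad
y(t)=\epsilon^2+\sum_{\lambda\geq\lambda_0}m_\lambda^2E_\lambda(t).
\]
The frequencies below $\lambda_0$ satisfy $\|P_\lambda v\|_{L^2}\lesssim\epsilon$,
by \eqref{disp} and \eqref{uv}. Hence \eqref{E-equiv} and \eqref{Schur} give
\begin{equation}\label{y}
y\approx\epsilon^2+\sum_{\lambda\geq1}m_\lambda^2\|P_\lambda v\|_{L^2}^2 .
\end{equation}
By \eqref{E-dt} and \eqref{Schur}, the function $y$ is Lipschitz, and
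\begin{equation}\label{dy}
|y'|\lesssim\|v\|_{\B^6_q}^2\sum_{\lambda\geq1}m_\lambda^2\|P_\lambda v\|_{L^r}^2,
\qquad\tfrac1q+\tfrac1r=\tfrac12 .
\end{equation}

We choose
\[
\theta=\frac1{\log K}\leq\frac12,\qquad q=\frac3\theta,
\]
so that $\frac1r=\frac{1-\theta}2+\frac\theta6$ and
$\frac2p+\frac{2\theta}3=1$. Since $m_\lambda\leq K^s\lambda^4$, H\"older's
inequality and \eqref{uv} give
\[
\sum_\lambda m_\lambda^2\|P_\lambda v\|_{L^r}^2
\lesssim y^{1-\theta}\big(K^{2s}\|u\|_{Z^7_6}^2\big)^\theta
=e^{2s}\,y^{1-\theta}\|u\|_{Z^7_6}^{2\theta}.
\]
Therefore $|(y^\theta)'|\lesssim\theta\|u\|_{Z^7_q}^2\|u\|_{Z^7_6}^{2\theta}$. We
integrate in time and use \eqref{disp}:
\[
y(t)^\theta-y(0)^\theta\lesssim\theta\|u\|_{S_q}^2\|u\|_{S_6}^{2\theta}
\lesssim\theta q\,\epsilon^2\epsilon^{2\theta}\lesssim\epsilon^2y(0)^\theta .
\]
In the last step we used $\theta q=3$ and $y(0)\gtrsim\epsilon^2$. Thus
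\[
y(t)\leq(1+C\epsilon^2)^{\log K}y(0)\leq K^{C\epsilon^2}y(0),
\]
with a constant independent of $T$. Keeping only the term $\lambda=K$ in
\eqref{y}, we conclude that
\begin{equation}\label{loss}
\|P_Kv(t)\|_{L^2}\lesssim K^{-\sigma+C\epsilon^2}
\big(\epsilon+\|v(0)\|_{H^\sigma}\big),\qquad0\leq t\leq T .
\end{equation}
By \eqref{disp}, this also holds for $K<\lambda_0$.

Take $\sigma=N-1$. Then $\|v(0)\|_{H^\sigma}\lesssim\epsilon$ by \eqref{uv}. If
$C\epsilon^2\leq\frac14$, then \eqref{loss} gives
$\|v(t)\|_{H^{N-3/2}}\lesssim\epsilon$, and so
$\|u(t)\|_{H^{N-2}}\lesssim\epsilon$. Together with \eqref{disp}, this improves the
right side of \eqref{boot} to $C\epsilon$. The left side of \eqref{boot} is
continuous in $T$, and is at most $C\epsilon$ at $T=0$. Hence \eqref{boot} and all
its consequences hold throughout the lifespan of the solution.

\subsection{Continuation}\label{s:continue}
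First we note that $v(0)\in H^s$. Indeed, by \eqref{BV},
\[
\nabla\varphi=V+\big(B\zeta-\Pi(B,\zeta)\big)-\Pi(\nabla B,\eta).
\]
For data in $\H^s$, each term belongs to $H^{s-1/2}$ by the standard paraproduct
estimates. Taking $\sigma=s$ in \eqref{loss} then gives the dyadic bound in
Theorem~\ref{t:bounds}.

Next we use \eqref{dy} with $\sigma=s$ and $q=\infty$, which gives
$|y'|\lesssim\|v\|_{\B^6_\infty}^2y$. For $q\geq2d+2$, Bernstein's inequality and
\eqref{uv} give $\|v\|_{\B^6_\infty}\lesssim\|u\|_{Z^7_q}$. By \eqref{disp},
\[
\int_0^t\|v\|_{\B^6_\infty}^2\,dt'\lesssim t^{2/q}q\,\epsilon^2 .
\]
We choose $q=2d+2+\log\langle t\rangle$, apply Gronwall's inequality, and let
$K\to\infty$. This yields
$\|v(t)\|_{H^s}\lesssim\langle t\rangle^{C\epsilon^2}M$. If $d\geq3$, the bound
for $\|u\|_{S_\infty}$ gives $\|v(t)\|_{H^s}\lesssim M$ instead.

By Proposition~\ref{p:energy}, \eqref{Schur} and \eqref{uv},
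\[
\|\eta\|_{H^s}+\|\Lambda\psi\|_{H^{s-1/2}}+\|(V,B)\|_{H^{s-1/2}}
\lesssim\|v\|_{H^s}.
\]
The second equation in \eqref{WW} then bounds $\|\psi\|_{L^2}$ on bounded time
intervals. Also $a\geq\frac12$ by Proposition~\ref{p:elliptic}. Thus the solution
stays in a bounded subset of $\H^s$ on bounded time intervals, with a uniform
Taylor sign. By Theorem~\ref{t:local} it is global. Applying that theorem on
finitely many subintervals gives continuous dependence on any compact interval.

\subsection{Scattering}
By \eqref{NF} and \eqref{source}, $e^{it\Lambda}\tilde u(t)$ converges in
$H^{N-6}$ to some $u_+$ as $t\to\infty$. We have $H^{N-6}\subset Z^0_\infty$, so
the dispersive estimate and a density argument give
$\|\tilde u(t)\|_{Z^0_\infty}\to0$. By \eqref{Q} and \eqref{u-tu},
\[
\|u(t)-\tilde u(t)\|_{L^2}\lesssim\|u(t)\|_{Z^0_\infty}\|u(t)\|_{\B^1_2}
\lesssim\epsilon\|\tilde u(t)\|_{Z^0_\infty}\longrightarrow0 .
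\]
Hence $\|u(t)-e^{-it\Lambda}u_+\|_{L^2}\to0$. This completes the proof of
Theorems~\ref{t:bounds} and~\ref{t:main}. \qed

\end{document}
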